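\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\opt}{\mathsf{OPT}}

\title{Exact Minimum Cut in Constant Adaptive Massively Parallel Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider weighted Min Cut in the Adaptive Massively Parallel Computation (AMPC) model, with $O(n^\epsilon)$ memory per machine for an arbitrary constant $0<\epsilon<1$ and $\tO(n+m)$ memory in total. In this regime, Hajiaghayi, Knittel, Olkowski, and Saleh~\cite{HKOS} compute a $(2+\epsilon)$-approximation in $O(\log\log n)$ rounds, while the known exact algorithms take polylogarithmically many rounds.

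We compute an \emph{exact} minimum cut in $O(1)$ rounds, with high probability and within the same memory bounds. The algorithm samples a tree that crosses a minimum cut at most twice, without ever packing trees in the whole graph. A local flow procedure lets us pack trees inside all small sets with small boundary at once. After these trees are contracted, small sets expand so well that random contraction can shrink the graph by a polynomial factor with a good chance of avoiding the cut. As a consequence, we also obtain a $(2-2/k)$-approximation of Min $k$-Cut in $O(k)$ rounds, improving on the factor $4+\epsilon$ in $O(k\log\log n)$ rounds.
\end{abstract}

\section{Introduction}

\emph{Massively Parallel Computation} (MPC)~\cite{KSV} models systems such as MapReduce, in which many small machines share a large input and synchronization is the main cost. Its most demanding regime for graph problems is the \emph{fully scalable} one, where a machine holds only $O(n^\epsilon)$ words. There, even telling one cycle from two is conjectured to need $\Omega(\log n)$ rounds~\cite{YV}, and hence so is any approximation of the minimum cut. The \emph{adaptive} model (AMPC) of Behnezhad et al.~\cite{AMPC19} adds a shared read-only memory. This removes the obstacle: connectivity and minimum spanning forests take $O(1)$ AMPC rounds~\cite{AMPC20}.

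We show that the same holds for Min Cut. Given an undirected weighted graph $G=(V,E,w)$ with $n$ vertices and $m$ edges, this problem asks for a set $\emptyset\ne X\subsetneq V$ that minimizes the total weight of the edges leaving $X$.

Ghaffari and Nowicki~\cite{GN} gave a fully scalable MPC algorithm that finds a $(2+\epsilon)$-approximation in $O(\log n\log\log n)$ rounds. Hajiaghayi, Knittel, Olkowski, and Saleh~\cite{HKOS} achieved this factor in $O(\log\log n)$ AMPC rounds, which to our knowledge is the best bound so far. Exact cuts can be obtained by simulating work-efficient PRAM algorithms~\cite{AB,LMN}, whose depth is $O(\log^3 n)$. The known constant-round algorithms~\cite{GN,GNT,FHO} all need a machine with $\Omega(n)$ memory.

\subsection{Adaptive Massively Parallel Computation (AMPC)}

An AMPC computation uses a sequence of distributed hash tables $\mathcal H_0,\mathcal H_1,\dots$, the first of which holds the input. In round $i$, every machine makes $O(n^\epsilon)$ reads from $\mathcal H_{i-1}$ and $O(n^\epsilon)$ writes to $\mathcal H_i$, and it uses $O(n^\epsilon)$ words of local memory. A read may depend on earlier reads of the same round. The total memory is the sum of the local memories. All our local computations take polynomial time.

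Weights are nonnegative integers that fit in $O(1)$ words. Throughout, $n$ and $m$ refer to the input graph, and $n$ exceeds a sufficiently large constant depending on $\epsilon$. Hidden constant factors may depend on $\epsilon$, but the power of $\log n$ hidden by $\tO$ is absolute. ``With high probability'' (w.h.p.) means with probability $1-n^{-c}$ for any desired constant $c$.

We call a procedure \emph{efficient} if it uses $O(1)$ rounds, $O(n^\epsilon)$ memory per machine, and $\tO(n+m)$ total memory. Running polylogarithmically many efficient procedures in parallel is again efficient.

\begin{lemma}[\cite{GSZ,AMPC20,AMPC19}]\label{lem:tools}
On inputs of size $\tO(n+m)$, each of the following has an efficient algorithm that succeeds w.h.p.:
\begin{enumerate}
\item sorting, prefix sums, and aggregation by key~\cite{GSZ};
\item minimum spanning forest and connected components~\cite[Theorem~1]{AMPC20};
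\item rooting a tree and computing its preorder numbers and subtree sizes~\cite{AMPC19}.
\end{enumerate}
\end{lemma}

Small instances are padded to size $n$. We make only polylogarithmically many calls to these routines, so we treat them as error-free. We likewise ignore the rounding of sampling probabilities to $O(\log n)$ bits.

We also use a simple scheduling rule. Suppose we have independent tasks, each needing $O(n^\epsilon)$ working space and a known budget of $O(n^\epsilon)$ reads and writes. If the budgets sum to $\tO(n+m)$, we can run the tasks efficiently, by assigning them to machines with prefix sums.

\subsection{Our Contributions and Methods}

Our main result removes both the approximation factor and the $\log\log n$ round complexity from the main theorem of~\cite{HKOS}.

\begin{theorem}\label{thm:main}
For every constant $0<\epsilon<1$, an exact minimum cut of a weighted graph can be found w.h.p.\ in $O(1)$ AMPC rounds, using $O(n^\epsilon)$ memory per machine and $\tO(n+m)$ total memory.
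\end{theorem}

The number of rounds depends only on $\epsilon$. The polylogarithmic factor in the total memory is large, and we have not tried to reduce it.

We follow Karger's framework~\cite{Karger00}: find a tree that crosses a minimum cut at most twice, and then search all such cuts. The tree is normally drawn from a packing, built by polylogarithmically many spanning tree computations that each depend on the previous ones. Our main task is to avoid this sequence.

We grow the tree in $O(1/\epsilon)$ phases, each of which reduces the number of components by a factor $n^{\Omega(\epsilon)}$. A phase first packs trees in small regions, each read by a single machine. We choose these regions so that afterwards \emph{every} set of small volume and small boundary meets only a few components. Thus a small set made of many components has a large boundary, and a random edge leaving it is unlikely to lie in the minimum cut. The phase then finishes by random contraction.

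The key to choosing the regions is Lemma~\ref{lem:explore}. It gives a deterministic local search that covers \emph{all} well-linked sets of small boundary and given volume that contain its starting vertex. The number of reads is nearly linear in that volume.

Combining Theorem~\ref{thm:main} with the greedy algorithm of Saran and Vazirani~\cite{SV} also improves the second result of~\cite{HKOS}, a $(4+\epsilon)$-approximation of Min $k$-Cut in $O(k\log\log n)$ rounds.

\begin{corollary}\label{cor:kcut}
Within the same memory bounds, a $(2-2/k)$-approximation of Min $k$-Cut can be found w.h.p.\ in $O(k)$ AMPC rounds.
\end{corollary}

\paragraph{Ideas from earlier work.}
Our local search is related to local cut algorithms~\cite{FNSYY} and to flow diffusions~\cite{CRD,FWY}. Those find \emph{some} small or sparse cut near a seed, whereas we need a covering guarantee. Splitting a set into well-linked pieces is a known technique; see Chuzhoy~\cite{Chuzhoy}. Our analysis of random contraction adapts the one-out argument of Ghaffari, Nowicki, and Thorup~\cite{GNT}, and the local form of Karger's contraction argument used by Nalam and Saranurak~\cite{NS}. A recent sequential algorithm of Gholami and Hajiaghayi~\cite{GH} also completes a partial forest recursively on its quotient, tracking both cuts and arbitrary small edge sets. The bookkeeping in Section~\ref{sec:tree} is of the same kind. Finally, Section~\ref{sec:two} is a constant-round version of the approach of Mukhopadhyay and Nanongkai~\cite{MN} and of Gawrychowski, Mozes, and Weimann~\cite{GMW}.

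\section{Minimum Cut in AMPC}\label{sec:overview}

The algorithms of~\cite{GN,HKOS} rest on the recursive contraction of Karger and Stein~\cite{KS}. If contraction ever creates a vertex of degree at most $(2+\epsilon)\opt$, that vertex is an acceptable answer. Otherwise, the minimum cut survives often enough to allow a recursion of depth $O(\log\log n)$ in near-linear memory. An exact algorithm cannot stop at a vertex of low degree, so we turn to trees.

A cut \emph{2-respects} a tree $T$ on $V$ if at most two edges of $T$ cross it. We do not require $T$ to be a subgraph of $G$. We fix the following parameters:
\[
\gamma=\epsilon/c_0,\qquad L=\lceil\log_2 n\rceil,\qquad \lambda=10c_1L,\qquad \tau=0.4\lambda,\qquad K=L\lambda .
\]
Let $\nu$ be the largest power of two that is at most $n^\gamma$. Here $c_0$ and $c_1$ are large absolute integer constants. We choose $c_0$ so that our polynomial-time local routines fit on one machine when their input has size at most $n^{3\gamma}$.

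As in~\cite{Karger00}, we first pass to an unweighted multigraph of logarithmic connectivity.

\begin{definition}
A \textbf{skeleton} for a cut $X$ is a $\lambda$-edge-connected unweighted multigraph on $V$ with at most $m\lambda$ edges, of which at most $1.1\lambda$ cross $X$.
\end{definition}

\begin{lemma}\label{lem:skeleton}
Fix a minimum cut $X$ of a connected graph $G$ with positive weights. One can efficiently construct $O(\log n)$ multigraphs with at most $m\lambda$ edges each such that, w.h.p., one of them is a skeleton for $X$.
\end{lemma}

This is a direct use of Karger's sampling theorem. Its proof, like all proofs omitted from the main text, is in the Appendix. Sections~\ref{sec:pack} and~\ref{sec:tree} prove the first of the next two theorems, and Section~\ref{sec:two} proves the second.

\begin{theorem}\label{thm:tree}
There is an efficient algorithm \textsf{SampleTrees} that takes a multigraph on $V$ with at most $m\lambda$ edges and outputs $O(1)$ trees on $V$. If the input is a skeleton for $X$, then with probability $\Omega(1/\log n)$ the cut $X$ 2-respects one of these trees.
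\end{theorem}

\begin{theorem}\label{thm:two}
Given a connected graph $G$ with positive weights and a tree $T$ on $V$, one can efficiently find the lightest cut of $G$ that 2-respects $T$.
\end{theorem}

\begin{algorithm}[ht]
\KwData{A weighted graph $G$.}
\KwResult{A minimum cut of $G$, w.h.p.}
Delete the edges of weight zero; if $G$ is now disconnected, return a component\;
Construct the multigraphs of Lemma~\ref{lem:skeleton}\;
In parallel, run $\Theta(\log^2 n)$ independent copies of \textsf{SampleTrees} on each of them\;
In parallel, find the lightest 2-respecting cut of $G$ for every tree produced\;
\KwRet{the lightest of these cuts}\;
\caption{\textsf{ExactMinCut}}\label{alg:main}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every line of Algorithm~\ref{alg:main} runs $O(\log^3 n)$ efficient procedures in parallel. Fix a minimum cut $X$. W.h.p.\ one of the multigraphs is a skeleton for $X$. By Theorem~\ref{thm:tree}, w.h.p.\ one of the runs on this skeleton outputs a tree that $X$ 2-respects. For that tree, Theorem~\ref{thm:two} returns a cut no heavier than $X$. All candidates are cuts of $G$ evaluated with their true weights, so the lightest is a minimum cut.
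\end{proof}

Both parts of the algorithm use the following standard data structure.

\begin{lemma}\label{lem:range}
Consider $\tO(n+m)$ points in $[n^{O(1)}]^d$, where $d\le3$, each carrying a value. One can efficiently build a table from which the sum or the maximum of the values in any axis-parallel box is obtained with $O(\log^d n)$ reads.
\end{lemma}

\section{Local Tree Packing}\label{sec:pack}

In this section, $H$ is a $\lambda$-edge-connected unweighted multigraph with between $2$ and $n$ vertices and with $\tO(n)$ edges. For $S\subseteq V(H)$, let $d(S)$ be the number of edges leaving $S$, and let $\vol(S)$ be the sum of the degrees in $S$. We write $e(A,B)$ for the number of edges between disjoint sets $A$ and $B$.

\begin{definition}
A set $S$ is \textbf{light} if $\vol(S)\le\nu$. A nonempty set $A$ is \textbf{packed} if $H[A]$ has $\tau$ edge-disjoint spanning trees; single vertices count as packed. The \textbf{classes} of a list $A_1,\dots,A_z$ of packed sets are the connected components of the hypergraph on $V(H)$ with hyperedges $A_1,\dots,A_z$.
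\end{definition}

We prove two lemmas. The first finds classes whose light unions expand. The second spans the classes by a forest that uses each edge rarely.

\begin{lemma}\label{lem:list}
There is an efficient algorithm that, with probability at least $1/2$, outputs a list of packed sets, each of volume at most $n^{2\gamma}$ and of total volume $\tO(n)$, with the following property. If $V(H)$ is light, there is only one class. Otherwise, every light union $S$ of $r\ge1$ classes satisfies
\begin{equation}\label{eq:expand}
d(S)\ \ge\ \lambda\cdot\min\bigl\{L,\sqrt{r/5}\bigr\}.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:glue}
Given such a list $A_1,\dots,A_z$, one can efficiently draw a random forest in $H$ whose components are the classes. The forest uses only edges that lie inside some $A_i$, and it uses each edge with probability at most $1/\tau$.
\end{lemma}

The construction has three steps, one per subsection:
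\begin{enumerate}
\item explore a region around each of a number of random seeds;
\item list the maximal packed subsets of each region;
\item combine random spanning trees of these overlapping sets.
\end{enumerate}

\subsection{Exploring from a Seed}

A search from one vertex cannot cheaply cover every set of small boundary that contains it. In a tree-like neighborhood, for example, every short path from the seed is such a set. We therefore aim only at sets that have no internal bottleneck.

\begin{definition}
For $A\subseteq S$, let $\out(A)=e(A,V(H)\setminus S)$. A nonempty set $S$ is \textbf{linked} if every partition of $S$ into nonempty sets $A,B$ satisfies
\[
e(A,B)\ \ge\ \max\bigl\{1,\ \tfrac13\min\{\out(A),\out(B)\}\bigr\}.
\]
\end{definition}

\begin{observation}\label{obs:split}
Every nonempty set $S$ has a partition into linked sets $S_j$ with $\sum_j d(S_j)^2\le d(S)^2$.
\end{observation}
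\begin{proof}
If $S$ is not linked, take a violating partition with $a=\out(A)\le b=\out(B)$. Then $t=e(A,B)\le a/3$, so
\[
d(A)^2+d(B)^2=a^2+b^2+2t(a+b+t)\le a^2+b^2+\tfrac{14}{9}ab\le d(S)^2 .
\]
Now apply induction to $A$ and $B$.
\end{proof}

\begin{lemma}\label{lem:explore}
Let $s$ be a vertex, let $\sigma\ge1$ be an integer, and let $M=(2K)^{14}\sigma$. There is a deterministic procedure $\textsf{Explore}(s,\sigma)$ that makes $O(M)$ reads, takes time polynomial in $M$, and returns a set $U$ with $\vol(U)\le M$. The set $U$ contains every linked set $S$ with $s\in S$, $\vol(S)\le\sigma$, and $d(S)\le K$.
\end{lemma}

The procedure sends $M$ tokens from $s$, one at a time. A vertex $v$ can store $\deg(v)$ tokens and is \emph{full} once it does. We view each edge as two opposite arcs. For an arc $(u,v)$, let $f(u,v)=-f(v,u)$ be the net number of tokens that have crossed it. Parallel edges keep separate values.

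The \emph{height} $h(v)$ is the least integer $c\ge1$ such that $v$ can reach a non-full vertex along arcs with $f<c$. In particular, non-full vertices have height $1$. An arc $(u,v)$ is \emph{admissible} if $f(u,v)<h(u)$ and $h(v)\le h(u)$.

Each token follows a simple admissible path from $s$ and is stored at the first non-full vertex on it. The heights are then recomputed. We stop after $M$ tokens, or earlier if all vertices are full, and return the set $U$ of full vertices.

An admissible path exists whenever some vertex is not full. From a vertex of height $c$, follow a path that witnesses this height. All its vertices have height at most $c$. At the first vertex of smaller height, switch to a witness for that vertex, and continue in the same way. Finally, erase cycles.

\begin{observation}\label{obs:height}
As long as some vertex is not full, every arc $(u,v)$ satisfies:
\begin{enumerate}
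\item[(a)] if $h(v)\le c<h(u)$ for an integer $c$, then $f(u,v)\ge c$;
\item[(b)] $f(u,v)\le h(u)$.
\end{enumerate}
\end{observation}
\begin{proof}
If (a) failed, the arc $(u,v)$ followed by a witness for $v$ would show $h(u)\le c$.

Next, heights never decrease. Fix $c\ge1$ and let $Z=\{v:h(v)>c\}$. All vertices of $Z$ are full, and by (a) every arc leaving $Z$ has $f\ge c$. An admissible path never enters $Z$ from outside, so both facts remain true after the next token. Hence the heights in $Z$ still exceed $c$.

Part (b) follows, because $f(u,v)$ starts at $0$ and is incremented only when $f(u,v)<h(u)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:explore}]
We read the degree of a vertex when it receives its first token, and its edges when it becomes full. Heights and paths depend only on the arcs leaving full vertices, and $\vol(U)\le M$. This proves the resource bounds.

Let $S$ be as in the statement, and suppose that some vertex of $S$ is not full at the end. Then all $M$ tokens were sent. We work with the final flow and heights. Call the $d(S)$ edges leaving $S$ \emph{leaks}, and let $h(\ell)$ be the height of the endpoint of a leak $\ell$ in $S$. Put $J=1+\lceil12\log_2(2K)\rceil$, and for $0\le j\le J$ define
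\[
c_j=2^j\sigma,\qquad W_j=\{v\in S:h(v)\le c_j\},\qquad
g_j=\frac1{c_j}\Bigl(\sigma+\sum_{\ell:\,h(\ell)\le c_j}h(\ell)\Bigr).
\]
Each $W_j$ contains a non-full vertex, and it stores at most $\sigma$ tokens. By Observation~\ref{obs:height}, each edge from $S\setminus W_j$ brings at least $c_j$ net tokens into $W_j$, and each leak $\ell$ at $W_j$ removes at most $h(\ell)$. Conservation of tokens gives
\begin{equation}\label{eq:conserve}
M\cdot\mathbf 1[s\in W_j]+c_j\cdot e(W_j,S\setminus W_j)\ \le\ c_jg_j .
\end{equation}
Since $2^J\le4(2K)^{12}$, we have $c_jg_j\le\sigma+Kc_J<M$. Hence $s\notin W_j$, and $W_j$ is a nonempty proper subset of $S$. Let $a_j=\out(W_j)$ and $b_j=d(S)-a_j$. As $S$ is linked, \eqref{eq:conserve} yields
\begin{equation}\label{eq:g}
g_j\ \ge\ \max\bigl\{1,\tfrac13\min\{a_j,b_j\}\bigr\}.
\end{equation}

We show that \eqref{eq:g} cannot hold at so many scales. Define
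\[
\Phi_j=g_j+b_j=\frac{\sigma}{c_j}+\sum_\ell\min\Bigl\{1,\frac{h(\ell)}{c_j}\Bigr\},
\qquad
\overline\Phi_j=d(S)+1-\Phi_j=a_j+1-g_j .
\]
Then $1\le\Phi_j\le d(S)+1$. From $j$ to $j+1$, the terms that make up $g_j$ are halved, and no other term grows. So $\Phi$ falls, and $\overline\Phi$ rises, by at least $g_j/2$.

If $a_j\le b_j$, then \eqref{eq:g} gives $\overline\Phi_j\le a_j\le3g_j$, so $\overline\Phi_{j+1}\ge\frac76\overline\Phi_j$. Otherwise it gives $\Phi_j\le4g_j$, so $\Phi_{j+1}\le\frac78\Phi_j$. In both cases the ratio $Q_j=\overline\Phi_j/\Phi_j$ satisfies $Q_{j+1}\ge\frac98Q_j$.

Finally, $g_0\ge1$ gives $\overline\Phi_1\ge1/2$, and so $Q_1\ge1/(4K)$. Also $Q_J\le K$. Therefore $(9/8)^{J-1}\le4K^2$. But $(9/8)^6>2$, so our choice of $J$ gives $(9/8)^{J-1}>(2K)^2$. This is a contradiction.
\end{proof}

\subsection{Listing Packed Sets}

A set with small boundary must contain many edges, because every part of it has at least $\lambda$ outgoing edges. This forces it to consist of few packed sets.

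\begin{lemma}\label{lem:few}
The maximal packed subsets of a nonempty set $S$ partition it, and they can be computed from $H[S]$ in polynomial time. If $S\ne V(H)$, there are at most $5d(S)/\lambda$ of them. The set $V(H)$ is itself packed.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:list}]
For each $\sigma\in\{1,2,4,\dots,\nu\}$, make each vertex $v$ a \emph{$\sigma$-seed} independently with probability $\min\{1,4KL\deg(v)/\sigma\}$. Run $\textsf{Explore}(v,\sigma)$ for every $\sigma$-seed $v$, and list the maximal packed subsets of every returned region.

A single search has budget $M\le(2K)^{14}\nu\le n^{2\gamma}$. The expected sum of all budgets is at most
\[
(L+1)\cdot4KL(2K)^{14}\vol(V(H))=\tO(n).
\]
We give up if the sum exceeds four times this bound, which happens with probability at most $1/4$. The algorithm is therefore efficient, and the list obeys the volume bounds.

As $H$ is connected, a set is determined up to complementation by the edges leaving it. So at most $2(|E(H)|+1)^K\le2n^{2K}$ sets have $d(S)\le K$. A set with $\sigma/2<\vol(S)\le\sigma$ contains no $\sigma$-seed with probability at most $\exp(-2KL)\le n^{-2.8K}$. Hence, with probability at least $3/4$, every nonempty light set with $d(S)\le K$ contains a seed of its own scale. Assume this holds and that we did not give up. By Lemma~\ref{lem:explore}, every light linked set with boundary at most $K$ lies in a returned region. Each of its packed subsets then lies in a listed set, and thus in one class.

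If $V(H)$ is light, it is a light linked set with empty boundary, and it is packed. So there is one class.

Otherwise, let $S$ be a light union of $r$ classes. If $d(S)>K=L\lambda$, then \eqref{eq:expand} holds. If $d(S)\le K$, split $S$ as in Observation~\ref{obs:split}. Each piece $S_j$ is light and linked, and $\lambda\le d(S_j)\le K$. By Lemma~\ref{lem:few}, it meets at most $5d(S_j)/\lambda$ classes. Thus
\[
r\le\sum_j\frac{5d(S_j)}{\lambda}\le\sum_j\frac{5d(S_j)^2}{\lambda^2}\le\frac{5d(S)^2}{\lambda^2}.\qedhere
\]
\end{proof}

\subsection{Combining the Trees}

The listed sets overlap, and a class may be far too large for one machine. We let each set supply only the connections that earlier sets do not.

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
Obtain $H_i$ from $H[A_i]$ by identifying the vertices that share a class of the shorter list $A_1,\dots,A_{i-1}$, and deleting loops. Identification turns spanning trees into connected spanning subgraphs, so $H_i$ has $\tau$ edge-disjoint spanning trees. Compute such trees by matroid partition~\cite{Edmonds} and choose one uniformly at random. Output the union of the choices over all $i$.

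By induction, the first $i$ choices form a forest whose components are the classes of $A_1,\dots,A_i$. An edge of $H_i$ belongs to no later $H_j$, since its ends share a class from then on. Hence each edge is chosen with probability at most $1/\tau$.

The graphs $H_i$ do not depend on the random choices, and we build them all at once. Form an auxiliary graph with a star of weight-$i$ edges on each $A_i$, and with a new vertex joined to all others by edges of weight $z+1$. Compute and root a minimum spanning tree. On $V(H)$, the components formed by its edges of weight less than $i$ are the classes of $A_1,\dots,A_{i-1}$.

Label each vertex with the weight of its parent edge, and label the root $z+1$. The class of $v$ is then identified by the deepest ancestor of $v$, possibly $v$ itself, whose label is at least $i$. Represent a vertex by the point (first preorder number in its subtree, last such number, label). Finding this ancestor is one box-maximum query of Lemma~\ref{lem:range}. So one machine can build $H_i$ with $O(\vol(A_i)\log^3n)$ reads, and all these tasks together are efficient.
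\end{proof}

\section{Sampling a 2-Respecting Tree}\label{sec:tree}

We now prove Theorem~\ref{thm:tree}. Algorithm~\ref{alg:tree} maintains a forest $T$ on $V$, whose components we call \emph{clusters}. Edges keep their identity under contraction. To \emph{merge along} a set of edges means to add to $T$ a spanning forest of the graph that those edges form on the clusters. The \emph{completion} of $T$ is the tree obtained by choosing one vertex in each cluster and joining these vertices by a path. Set
\[
R=\lceil2/\gamma\rceil+1,\qquad x_0=108R .
\]

\begin{algorithm}[ht]
\KwData{A multigraph $H$ on $V$.}
\KwResult{The completion of $T$, output at the start and again after every step.}
$T\gets(V,\emptyset)$\;
\For{$R$ phases, stopping as soon as one cluster remains}{
Contract the clusters in $H$, delete loops, and set $H\gets\textsf{Sparsify}(H)$\;\label{line:sparse}
Compute a list of packed sets of $H$ by Lemma~\ref{lem:list}\;\label{line:list}
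Add to $T$ the random forest of Lemma~\ref{lem:glue}\;\label{line:glue}
Perform $\lceil\log_2(5x_0^2)\rceil$ steps of \textsf{OneOut}\;\label{line:one}
$\textsf{Grow}(x_0,L)$\;
$\textsf{Grow}(L,\infty)$\;
}
\caption{\textsf{SampleTrees}}\label{alg:tree}
\end{algorithm}

Within a phase, volumes, boundaries, and light sets refer to the graph $H$ of line~\ref{line:sparse}, and classes refer to the list of line~\ref{line:list}. A run is abandoned if a step cannot be carried out or exceeds its budget. The resource bounds therefore hold even when the input is not a skeleton.

For the analysis, let the input be a skeleton for $X$, and let $C$ be its set of edges crossing $X$. At any moment, let $Y=|T\cap C|$. Let $F$ be the set of edges of $C$ that are still in $H$ and join different clusters. The set $F$ only shrinks, so $|F|\le1.1\lambda$. While $Y=0$, the set $X$ is a union of clusters and $F$ is its boundary in $H$. We will maintain the invariant
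\begin{equation}\label{eq:inv}
Y=0\qquad\text{or}\qquad|F|\le0.7\lambda .
\end{equation}
We say that $X$ is \emph{exposed} if $X$ or $V\setminus X$ is a cluster. In that case $X$ 2-respects the completion of $T$, and the run has succeeded.

\subsection{Sparsifying}

Each phase must start with few edges per vertex. The usual sparse certificate removes $\lambda$ forests one after another. We use independent samples instead, in the manner of Dinitz and Krauthgamer~\cite{DK}. \textsf{Sparsify} takes $D=12\lambda^2L$ samples, each containing every edge independently with probability $1/\lambda$. It returns the union of one spanning forest from each sample.

\begin{lemma}\label{lem:sparse}
\textsf{Sparsify} is efficient and keeps at most $D|V(H)|$ edges. If $H$ is $\lambda$-edge-connected, then so is the output with probability at least $1/2$.
\end{lemma}

For the next two subsections, assume that $H$ is $\lambda$-edge-connected, that $V(H)$ is not light, and that \eqref{eq:expand} holds.

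\subsection{One-Out Steps}

In a \textsf{OneOut} step, every light cluster independently picks a uniformly random edge leaving it, and we merge along the picked edges. A cluster that is light after the step contains at least two previous clusters, all of them light. So after line~\ref{line:one}, every light cluster contains at least $5x_0^2$ classes.

\begin{lemma}\label{lem:oneout}
If \eqref{eq:inv} holds and $X$ is not exposed, then a \textsf{OneOut} step picks no edge of $F$ with probability at least $\exp(-5)$.
\end{lemma}
\begin{proof}
For a light cluster $S$, let $\varphi(S)$ be the number of edges of $F$ leaving it, and let $p_S=\varphi(S)/d(S)$. If $|F|\le0.7\lambda$, then $p_S\le0.7$. Otherwise $Y=0$, and $S$ is a proper subset of one side of the cut, say $X$. Then
\[
\lambda\le d(X\setminus S)=|F|+d(S)-2\varphi(S),
\]
so $\varphi(S)\le(d(S)+0.1\lambda)/2$, and again $p_S\le0.7$. Moreover $\sum_Sp_S\le2|F|/\lambda\le2.2$. Since $1-p\ge\exp(-2p)$ on $[0,0.7]$, we get $\prod_S(1-p_S)\ge\exp(-4.4)$.
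\end{proof}

\subsection{Growing the Clusters}

Continuing with one-out steps would take too many rounds. Since boundaries are now large, two sampling steps are enough.

\begin{definition}
A nonempty union of classes is \textbf{$y$-small} if it is light and has fewer than $5y^2$ classes. In particular, $\infty$-small means light.
\end{definition}

The procedure $\textsf{Grow}(x,y)$ starts with no $x$-small cluster and ends with no $y$-small cluster. Let $\mu=x\lambda/2$. Let $q=5L^2$ if $y=L$, and $q=n$ if $y=\infty$. The procedure has two parts.
\begin{enumerate}
\item Sample each edge independently with probability $1-(q\mu)^{-12/\mu}$, and merge along the sample.
\item In the graph on the new clusters, identify all clusters that are not $y$-small into one vertex. Add a spanning tree of the resulting graph to $T$. If every cluster is $y$-small, abandon the run.
\end{enumerate}
The second part attaches each $y$-small cluster to a cluster that is not $y$-small. Every edge it adds has an end in a $y$-small cluster. To show that it avoids $F$, we use the following percolation bound.

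\begin{lemma}\label{lem:perc}
Let $\Gamma$ be a multigraph and let $q,\mu\ge2$. Let $\mathcal S$ be a family of nonempty vertex sets, closed under taking nonempty subsets, such that $|S|\le q$ and $d_\Gamma(S)\ge\mu$ for all $S\in\mathcal S$. Sample each edge independently with probability $1-(q\mu)^{-12/\mu}$. Then the component of any fixed vertex $u$ in the sample belongs to $\mathcal S$ with probability at most $\mu^{-2}$.
\end{lemma}
\begin{proof}
We need only consider sets $S\in\mathcal S$ that contain $u$ and induce a connected subgraph. In a separate experiment, insert the edges of $\Gamma$ in uniformly random order. Let $\pi(S)$ be the probability that $S$ is the component of $u$ at some moment. The components of $u$ form a chain, so $\sum_S\pi(S)\le q$.

Fix $S$, and let $d=d_\Gamma(S)$ and $a=\lceil d/\mu\rceil\le2d/\mu$. Suppose that no edge leaving $S$ has been inserted, and that $S$ currently has $r\ge2$ components. The number of edges of $\Gamma[S]$ that join different components is at least
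\[
m_r=\max\{r-1,\ (r\mu-d)/2\}.
\]
One of them comes before all edges leaving $S$ with probability at least $m_r/(m_r+d)$. Hence $1/\pi(S)\le\prod_{r=2}^{|S|}(1+d/m_r)$.

For $r>2a$ we have $m_r\ge r\mu/4$, so these factors multiply to at most $\exp(\sum_{r=2}^{|S|}4a/r)\le q^{4a}$. For $r\le2a$, a factor is at most $\mu(1+\frac a{r-1})$, so these factors multiply to at most $\mu^{2a}\binom{3a}{a}\le(8\mu^2)^a$. Altogether,
\[
1/\pi(S)\le(8\mu^2q^4)^a\le(q\mu)^{5a}\le(q\mu)^{10d/\mu}.
\]
For $S$ to be a component of the sample, none of its $d$ boundary edges may be sampled. This has probability $(q\mu)^{-12d/\mu}\le\pi(S)(q\mu)^{-2}$. Summing over $S$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:grow}
Let $(x,y)$ be $(x_0,L)$ or $(L,\infty)$, and suppose that no cluster is $x$-small. With probability at least $\frac12(q\mu)^{-27/x}$, the call $\textsf{Grow}(x,y)$ completes and adds no edge of $F$. This bound is at least $\frac12L^{-1/R}$ for the first pair, and at least $2^{-55}$ for the second.
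\end{lemma}
\begin{proof}
Let $\Gamma$ be $H-F$ with the clusters contracted, and let $\mathcal S$ consist of the $y$-small unions of clusters. A member of $\mathcal S$ has at most $q$ clusters. It contains a light cluster, which has at least $5x^2$ classes because it is not $x$-small. By \eqref{eq:expand} and $x\le L$, the member has boundary at least $x\lambda$ in $H$. Its boundary in $\Gamma$ is therefore at least $x\lambda-1.1\lambda\ge\mu$, and Lemma~\ref{lem:perc} applies.

Consider the ends of the edges of $F$, together with one arbitrary vertex. With probability at least $1-3\lambda/\mu^2\ge1/2$, none of them lies in a $y$-small component of the sample of $\Gamma$. Independently, no edge of $F$ is sampled with probability
\[
(q\mu)^{-12|F|/\mu}\ge(q\mu)^{-27/x}.
\]
Suppose both events occur. Then the first part of \textsf{Grow} avoids $F$, some new cluster is not $y$-small, and no edge of $F$ has an end in a $y$-small cluster. So the second part completes and also avoids $F$.

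For the first pair, $q\mu=O(L^3)\le L^4$, and $4\cdot27/x_0=1/R$. For the second pair, $q\mu\le n^2$, and $n^{-54/L}\ge2^{-54}$.
\end{proof}

\subsection{The Final Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
The algorithm has $O(1)$ steps. Each is efficient by Lemmas~\ref{lem:tools}, \ref{lem:list}, \ref{lem:glue}, and~\ref{lem:sparse}.

Call a step \emph{lucky} if the event promised for it by Lemma~\ref{lem:sparse}, \ref{lem:list}, \ref{lem:oneout}, or~\ref{lem:grow} occurs. Line~\ref{line:glue} always counts as lucky. We record three facts about a run whose steps have all been lucky so far.

\emph{The invariant holds.} Only line~\ref{line:glue} can increase $Y$. Suppose it makes $Y$ positive for the first time. Then some listed set has vertices on both sides of $X$, and each of its $\tau$ edge-disjoint spanning trees contains an edge of $F$. These edges now lie inside a cluster, so $|F|\le1.1\lambda-\tau=0.7\lambda$. This proves \eqref{eq:inv}. The other standing assumptions of Lemmas~\ref{lem:oneout} and~\ref{lem:grow} hold as well: if $V(H)$ is light, then line~\ref{line:glue} leaves one cluster and the run stops.

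\emph{The run reaches a single cluster.} A phase that starts with $n'$ clusters has $\vol(V(H))\le2Dn'$. If it runs to the end, no cluster is light, so at most $2Dn'/\nu\le n'/n^{\gamma/2}$ clusters remain. As $R\gamma/2>1$, this cannot happen $R$ times.

\emph{A potential does not fall in expectation.} Let
\[
\Psi=1-\tfrac13\bigl(Y+|F|/\tau\bigr)\le1 .
\]
Initially $\Psi\ge1-\frac13\cdot\frac{1.1}{0.4}=\frac1{12}$. In line~\ref{line:glue}, an edge of $F$ inside a listed set leaves $F$, and it enters $T$ with probability at most $1/\tau$. No other edge of $F$ enters $T$. So this line does not decrease $\Psi$ in expectation. Any other lucky step leaves $Y$ unchanged, and so does not decrease $\Psi$.

Now number the steps of the $R$ phases $1,\dots,N$. Let $\rho_i$ be our lower bound on the probability that step $i$ is lucky, with $\rho_i=1$ for line~\ref{line:glue}. We claim that, given any history of $i$ lucky steps, the run succeeds with probability at least $\rho_{i+1}\cdots\rho_N\Psi$.

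The claim is immediate if $\Psi\le0$ or if $X$ is exposed. If one cluster remains and $\Psi>0$, then $T$ is a spanning tree with $Y\le2$, and the run has succeeded. In every other case there is a next step, and we use downward induction on $i$. For line~\ref{line:glue}, take expectations in the inductive bound. Any other step is lucky with probability at least $\rho_{i+1}$, and in that case $\Psi$ does not decrease. This proves the claim.

The $\rho_i$ of one phase multiply to $\Omega(L^{-1/R})$, and $R$ is a constant. The claim for $i=0$ therefore gives success probability $\Omega(1/L)$.
\end{proof}

\section{Calculating the Smallest 2-Respecting Cut}\label{sec:two}

This section proves Theorem~\ref{thm:two}. As in~\cite{MN,GMW}, we reduce the problem to searching Monge matrices with $O(n\log n)$ rows and columns in total. Adaptive reads let us perform both the reduction and the search in $O(1)$ rounds.

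\subsection{Evaluating a Cut}

Root $T$ and name the vertices by their preorder numbers. The vertices below a tree edge $e$ form an interval $I_e$. An edge of $G$ \emph{covers} $e$ if it has exactly one end in $I_e$, or equivalently if the tree path between its ends contains $e$. Let $c(e)$ be the total weight of the edges covering $e$, and let $c(e,f)$ be that of the edges covering both $e$ and $f$.

The cut crossed by $e$ alone is $I_e$, and it has weight $c(e)$. The cut crossed by exactly $e$ and $f$ is $I_e\triangle I_f$, and it has weight
\begin{equation}\label{eq:cut}
\cut(e,f)=c(e)+c(f)-2c(e,f).
\end{equation}
Store each edge $uv$ of $G$ as the points $(u,v)$ and $(v,u)$, with value $w(uv)$. Each quantity above is a combination of $O(1)$ box sums. By Lemma~\ref{lem:range}, it costs $O(\log^2n)$ reads. In particular, we can compute every $c(e)$. It remains to examine the \emph{useful} pairs, those with $\cut(e,f)<\min\{c(e),c(f)\}$.

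\subsection{Reducing to Pairs of Paths}

\begin{definition}
An \textbf{aligned instance} consists of two nonempty lists of tree edges, its rows and its columns, such that some path of $T$ passes first through all the rows and then through all the columns. Both lists are ordered by increasing distance from a vertex of this path that separates them. The \textbf{size} of the instance is the total length of the lists.
\end{definition}

\begin{lemma}\label{lem:aligned}
One can efficiently construct aligned instances of total size $O(n\log n)$ such that every useful pair occurs as a row and a column of one instance.
\end{lemma}
\begin{proof}
Take a heavy-light decomposition of $T$~\cite{ST}, and assign each tree edge to the heavy path of its lower end. This partitions the edges into vertical paths, and any path to the root meets $O(\log n)$ of them. Subtree sizes and a connectivity computation on the heavy edges give every vertex the top of its heavy path. After that, the paths above a vertex can be listed with $O(\log n)$ reads.

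First consider pairs on the same path. Number its edges in order. For each dyadic range of numbers, create the instance formed by the two halves of the range. These instances cover all such pairs and have total size $O(n\log n)$.

Now consider pairs on different paths. Among the edges covering $e$, let $a(e)$ be the weighted median of their ends inside $I_e$, and let $b(e)$ be the weighted median of their ends outside $I_e$. Both are found by binary search with box sums. We say that $e$ \emph{selects} the $O(\log n)$ paths that have an edge above $a(e)$ or above $b(e)$.

If $\{e,f\}$ is useful, then \eqref{eq:cut} gives $c(e,f)>c(e)/2$. An interval that holds more than half of the weight contains the median. Hence $a(e)\in I_f$ if $I_f\subset I_e$, and $b(e)\in I_f$ if the two intervals are disjoint. If $I_f\supset I_e$, then $a(e)\in I_f$ trivially. So $e$ selects the path of $f$, and by symmetry $f$ selects the path of $e$.

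For distinct paths $P$ and $Q$, take as rows the edges of $P$ that select $Q$, and as columns the edges of $Q$ that select $P$. One sort produces all these lists, and their total length is $O(n\log n)$. Discard a pair of paths if either list is empty. Split the rows into two groups according to the side of the edge on which $Q$ lies, which is an interval containment test. Split the columns likewise. This cuts $P$ at its vertex closest to $Q$, and $Q$ at its vertex closest to $P$. Each of the at most four combinations of nonempty groups is therefore aligned.
\end{proof}

\subsection{Searching the Matrices}

\begin{observation}\label{obs:monge}
Let an aligned instance have rows $e_1,e_2,\dots$ and columns $f_1,f_2,\dots$. In every submatrix of $B_{ij}=\cut(e_i,f_j)$, the position of the leftmost minimum of a row is nondecreasing in the row index.
\end{observation}
\begin{proof}
An edge of $G$ that covers both a row and a column covers a prefix of the rows and a prefix of the columns. Its contribution to $c(e_i,f_j)$ thus has the form $w\cdot\mathbf1[i\le a]\cdot\mathbf1[j\le b]$. By \eqref{eq:cut}, for $i<i'$ and $j<j'$ we obtain
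\[
B_{ij}+B_{i'j'}\le B_{ij'}+B_{i'j}.
\]
If row $i$ had its leftmost minimum at $j'$ and row $i'$ had its own at $j$, then $B_{ij}>B_{ij'}$ and $B_{i'j'}\ge B_{i'j}$. This contradicts the inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We find the leftmost minimum of every row, in all instances of Lemma~\ref{lem:aligned} simultaneously.

A submatrix with $a\le\nu$ rows and $b\le\nu$ columns is a task for one machine. The machine scans the middle row and recurses on the two submatrices left by Observation~\ref{obs:monge}. It evaluates $O((a+b)\log n)$ entries, each with $O(\log^2n)$ reads.

A whole instance is solved in the $O(1/\gamma)$ stages $t=\lceil\log_\nu n\rceil,\dots,1,0$. Stage $t$ solves the remaining rows whose index is a multiple of $\nu^t$. The rows solved earlier divide the matrix into gaps, and each gap contains $a<\nu$ rows of the current stage. Their minima lie in the range of columns between the minima of the two bounding rows. At either end of the matrix, we use the first or last column as the bound.

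If this range has $b$ columns, cut it into $\lceil b/\nu\rceil$ blocks of at most $\nu$ columns. Solve each block as one task, and aggregate the results by row. Since $a\lceil b/\nu\rceil\le a+b$, the gap costs $O((a+b)\log n)$ evaluations. The ranges of consecutive gaps share only an endpoint. So the cost of a stage is $O(\log n)$ evaluations per unit of instance size, which is $\tO(n)$ reads over all instances.

Return the cut that attains the least value among all row minima and all $c(e)$. Each vertex determines its side from at most two intervals.
\end{proof}

\section{Approximate Minimum $k$-Cut in AMPC}

Min $k$-Cut asks for a lightest set of edges whose removal leaves at least $k$ components. Hajiaghayi et al.~\cite{HKOS} run the following greedy algorithm with approximate cuts. We can run it with exact ones.

\begin{theorem}[Saran and Vazirani~\cite{SV}]
While there are fewer than $k$ components, remove the edges of a lightest cut among all cuts of all current components. The removed edges weigh at most $2-2/k$ times a minimum $k$-cut.
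\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:kcut}]
There are at most $k-1$ iterations. In each, we compute the components and find their minimum cuts in parallel. A component with at most $n^\gamma$ vertices is a task for one machine. For a larger one we use Theorem~\ref{thm:main}, whose failure probability can then be made an arbitrarily small power of $1/n$. The components are disjoint, so the total memory is $\tO(n+m)$, and an iteration takes $O(1)$ rounds. A union bound over all calls completes the proof.
\end{proof}

\appendix

\section{Missing Proofs from Section~\ref{sec:overview}}

\begin{proof}[Proof of Lemma~\ref{lem:skeleton}]
We use Karger's sampling theorem~\cite{Karger99}: for every constant $c$ there is a constant $c'$ with the following property. Let $0<\eta<1$. Suppose the edges of an $n$-vertex multigraph are kept independently, with arbitrary probabilities, and every cut has expected size at least $c'\eta^{-2}\ln n$. Then, with probability $1-O(n^{-c})$, every cut has size within a factor $1\pm\eta$ of its expectation.

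Let $w^*$ be the least weight in a maximum spanning tree of $G$. Every cut contains a tree edge, and the fundamental cut of the lightest tree edge contains no edge heavier than $w^*$. So $w^*\le\opt\le mw^*$. One of the $O(\log n)$ guesses $g=1.01^jw^*\le mw^*$, with $j\ge0$, therefore satisfies $g\le\opt\le1.01g$.

For each guess, round every number $1.04\lambda w(e)/g$ independently to an adjacent integer, preserving its expectation. Use the result as the multiplicity of $e$. For the correct guess, every cut has expected size at least $1.04\lambda$, and $X$ has expected size at most $1.0504\lambda$. Apply the theorem with $\eta=0.03$, taking $c_1$ large enough. W.h.p.\ every cut has size at least $\lambda$, and $X$ has size at most $1.1\lambda$. Finally, cap all multiplicities at $\lambda$ before writing out the edges. This preserves both properties.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:range}]
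Each point writes its value once for each of the $O(\log^dn)$ products of dyadic intervals that contain it. Aggregate these records by product, and store the results in the hash table. A query box is a disjoint union of $O(\log^dn)$ such products, and a missing key stands for an empty one.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:pack}}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
Suppose that a set is partitioned into packed sets, and that contracting them leaves a graph with $\tau$ edge-disjoint spanning trees. Then the set is packed: join the $i$th tree of the quotient with the $i$th tree of every part. In particular, let $A$ and $B$ be intersecting packed sets. Contracting $A$ in $H[A\cup B]$ leaves a graph with a quotient of $H[B]$ as a spanning subgraph, so $A\cup B$ is packed. Hence the maximal packed subsets partition $S$.

We use the theorem of Nash-Williams~\cite{NW}: an edge set splits into $\tau$ forests if and only if it has at most $\tau(|W|-1)$ edges inside every nonempty vertex set $W$. Such edge sets are the independent sets of a matroid, whose rank is computable in polynomial time~\cite{Edmonds}.

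We claim that distinct vertices $u,v$ lie in a common packed subset of $S$ exactly when adding a new edge $uv$ to $H[S]$ does not raise the rank. Indeed, the $\tau$ trees of a packed set that contains $u$ and $v$ span the new edge in this matroid. Conversely, if the rank does not rise, the new edge lies in a circuit. A circuit with vertex set $W$ has exactly $\tau(|W|-1)+1$ edges. Without the new edge it splits into $\tau$ forests, which must be spanning trees of $W$. This proves the claim and gives a polynomial-time algorithm.

Let $p$ be the number of parts, and let $t$ be the number of edges between different parts. We claim that $t<\tau p$. Otherwise $p\ge2$, and the quotient graph has a minimal set $W$ of at least two parts that spans at least $\tau(|W|-1)$ edges. Keep exactly that many of these edges. By minimality they satisfy the condition of Nash-Williams, so they form $\tau$ spanning trees of $W$. The union of the parts in $W$ is then packed, which contradicts their maximality.

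If $S\ne V(H)$ or $p\ge2$, then every part has at least $\lambda$ outgoing edges. Thus
\[
\lambda p\le2t+d(S)\le0.8\lambda p+d(S),
\]
which gives $p\le5d(S)/\lambda$. For $S=V(H)$ this is impossible, so in that case $p=1$.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:tree}}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
The $D=O(\log^3n)$ forests are computed in parallel, and each has fewer than $|V(H)|$ edges.

Fix a set $Z$ of fewer than $\lambda$ edges and an edge $e\notin Z$. A sample contains $e$ and avoids $Z$ with probability at least $\frac1\lambda(1-\frac1\lambda)^{\lambda-1}\ge\frac1{3\lambda}$. As $|E(H)|\le m\lambda<n^3$, there are at most $n^{3\lambda}$ pairs $(Z,e)$. So, except with probability $n^{3\lambda}\exp(-4\lambda L)\le1/2$, every pair has such a sample.

Suppose this holds, but some cut of the output has an edge set $Z$ with $|Z|<\lambda$. Then $H$ has an edge $e\notin Z$ across this cut. The forest of a sample for $(Z,e)$ joins the ends of $e$ without using $Z$, which is a contradiction.
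\end{proof}

\end{document}
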